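\documentclass{amsart}
\usepackage{amssymb}

\newcommand\HH{\mathbb H}
\newcommand\Hstar{\HH^*}
\newcommand\Nstar{\omega^*}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\cont{\mathfrak c}
\newcommand\pow{\mathcal P}
\newcommand\fin{\mathrm{fin}}
\newcommand\CH{\mathsf{CH}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\MA{\mathsf{MA}}
\newcommand\OCA{\mathsf{OCA}}
\newcommand\PFA{\mathsf{PFA}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\restr{\mathbin{\upharpoonright}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\osc{osc}
\let\phi\varphi

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A Universal Continuum without the Continuum Hypothesis}
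\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dow and Hart proved that the \v Cech-Stone remainder~$\Hstar$ of the half
line maps onto all continua of weight~$\aleph_1$, so that under~$\CH$ it is
universal for the continua of weight~$\cont$.
We show that $\Hstar$ can be universal with $\cont$ any prescribed regular
uncountable cardinal, and with Martin's Axiom true for all Knaster partial
orders.

The full axiom cannot be added: we prove that $\MA_{\aleph_1}$ forbids an
embedding of $\pow(\omega_1)$ into $\pow(\omega)/\fin$.
Hence, under~$\MA$, the continuum~$\Hstar$ is universal if and only if $\CH$
holds.

We also construct, in the Cohen model, a perfectly normal continuum that is
not a continuous image of~$\Hstar$.
These results answer two questions of Dow and Hart.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DH} Dow and Hart obtained a connected version of Parovi\v cenko's
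theorem~\cite{Par}: the remainder $\Hstar=\beta\HH\setminus\HH$ of
$\HH=[0,\infty)$ maps onto every continuum of weight at most~$\aleph_1$.
Thus $\CH$ implies that $\Hstar$ is \emph{universal}, by which we mean that
it maps onto every continuum of weight at most~$\cont$.
Since $\Hstar$ has weight~$\cont$ it can have no other images.

They also showed that $\ZFC$ alone does not allow $\aleph_1$ to be replaced
by~$\aleph_2$, and they asked whether $\Hstar$ can be universal when $\CH$
fails, preferably in a model of~$\MA$ \cite[Question~7.2]{DH}.
We settle both parts of this question.
Recall that a partial order is \emph{Knaster} if each of its uncountable
subsets contains an uncountable set of pairwise compatible elements.

\begin{mainthm}\label{thm.universal}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
There is a ccc forcing extension in which $\cont=\kappa$, Martin's Axiom holds
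for all Knaster partial orders, and every continuum of weight at most~$\cont$
is a continuous image of\/~$\Hstar$.
\end{mainthm}

If the ground model satisfies $\GCH$ then every regular uncountable~$\kappa$
qualifies.
The restriction to Knaster partial orders is necessary.

\begin{mainthm}[$\MA_{\aleph_1}$]\label{thm.MA}
The Boolean algebra $\pow(\omega_1)$ does not embed into $\pow(\omega)/\fin$.
Consequently $\beta\omega_1$ is not a continuous image of\/~$\Nstar$, and the
cone over~$\beta\omega_1$ is a continuum of weight~$\cont$ that is not a
continuous image of\/~$\Hstar$.
\end{mainthm}

Under $\MA$ all continua of weight less than~$\cont$ are images of~$\Hstar$
\cite[Section~5]{DH}.
So we now know exactly how far the Dow-Hart theorem extends under this axiom.

\begin{maincor}[$\MA$]
The least weight of a continuum that is not a continuous image of\/~$\Hstar$
is $\max\{\aleph_2,\cont\}$.
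In particular $\Hstar$ is universal if and only if\/ $\CH$ holds.
\end{maincor}

\subsection*{Earlier results}

The Dow-Hart theorem was generalized to dynamical systems by
Brian~\cite{Brian}, whose results also cover all weights below~$\mathfrak p$.
These theorems do not reach weight~$\cont$ when $\CH$ fails.
In the negative direction, $\Hstar$ was known not to be universal
under~$\PFA$~\cite{DH} and under~$\OCA$~\cite{DHsep}.
Thus $\MA+\lnot\CH$ was known to be compatible with the failure of
universality; Theorem~\ref{thm.MA} says that it implies this failure.

For $\Nstar$, universality with a large continuum was proved consistent by
Baumgartner, Frankiewicz and Zbierski~\cite{BFZ}, after work of
Laver~\cite{Laver} on linear orders.
Grzech~\cite{Grzech} gave such a model that satisfies Martin's Axiom for
$\sigma$-linked partial orders.
By Lemma~\ref{lemma.cone} the model of Theorem~\ref{thm.universal} makes
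$\Nstar$ universal too.
By Theorem~\ref{thm.MA} no model in which $\Nstar$ is universal
satisfies~$\MA_{\aleph_1}$; so wherever the result of~\cite{BFZ} is stated
together with Martin's Axiom, it can be valid only for a proper fragment of
that axiom.

\subsection*{The proofs}

The plan for Theorem~\ref{thm.universal} comes from \cite{Laver}
and~\cite{BFZ}: embed a saturated structure, one element at a time, along an
iteration with finite supports.
A Boolean algebra does not record connectedness, so we embed a saturated
model of the theory of the hereditarily finite sets instead.
Such a model can speak about polygonal paths.
The work lies in proving the chain condition.

Theorem~\ref{thm.MA} rests on Moore's oscillation theorem~\cite{Moore}.
Given an embedding we define a set mapping on~$\omega_1$ by a recursion that
consults the embedding at every step.
The finite free sets of this mapping form a ccc partial order, yet there is
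no uncountable free set.

\subsection*{Limitations}

Przymusi\'nski~\cite{Prz} deduced from Parovi\v cenko's theorem that all
perfectly normal compact spaces are images of~$\Nstar$.
Dow and Hart asked whether their theorem has the corresponding extension
(\cite[Question~7.1]{DH}, repeated in~\cite{DHsep}).
It does not.

\begin{mainthm}\label{thm.pn}
After adding $\aleph_2$ Cohen reals to a model of\/~$\CH$ there is a perfectly
normal continuum that is not a continuous image of\/~$\Hstar$.
\end{mainthm}

Perfectly normal compact spaces have weight at most~$\cont$, so the answer
is positive under~$\CH$ and the question is independent of~$\ZFC$.
The closest earlier example is the first-countable continuum of~\cite{DHfirst},
which adapts a space of Bell~\cite{Bell}.
That continuum is not an image of~$\Nstar$ and so it is not perfectly normal.

\section{Algebraic preliminaries}

\subsection*{From formulas to maps}

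Let $M$ be the structure $\langle V_\omega,\in\rangle$ of hereditarily finite
sets.
By a formula we mean a first-order formula in the language of~$M$.
A set~$\Phi$ of formulas in the variables $y_\alpha$ ($\alpha<\kappa$) is
\emph{consistent} if each of its finite subsets can be satisfied in~$M$.
It is \emph{complete} if, in addition, it contains every formula in these
variables or its negation.
Every consistent set extends to a complete one.

An \emph{eventual solution} of~$\Phi$ is a family of functions
$g_\alpha:\omega\to M$ such that each member of~$\Phi$ is satisfied by the
assignment $y_\alpha=g_\alpha(k)$ for all but finitely many~$k$.

\begin{lemma}\label{lemma.formulas}
Let $\kappa$ be infinite and assume that every consistent set of formulas in
$\kappa$~variables has an eventual solution.
Then every continuum of weight at most~$\kappa$ is a continuous image
of\/~$\Hstar$.
\end{lemma}

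\begin{proof}
Embed the continuum~$K$ in $[0,1]^\kappa$ and translate it so that
$\mathbf0\in K\subseteq[-1,1]^\kappa$.
A \emph{box} is a subset of~$\RR^\kappa$ obtained by confining finitely many
coordinates to open intervals with rational end points.
A \emph{loop} is a piecewise linear function from $[0,1]$ to $(-2,2)$ that
vanishes at $0$ and~$1$ and whose graph has rational vertices.
We code loops by elements of~$M$.
Let $\Phi$ consist of the following statements.
\begin{enumerate}
\item For each $\alpha$: $y_\alpha$ is a loop.
\item For each finite union~$U$ of boxes with $K\subseteq U$:
      the path $t\mapsto\langle y_\alpha(t)\rangle_\alpha$ stays in~$U$.
\item For each box~$W$ that meets~$K$: this path meets~$W$.
\end{enumerate}
In (2) and~(3) only the finitely many coordinates used to define $U$ or~$W$
are mentioned.
Each statement is a decidable relation between finitely many loops, hence it
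is expressed by a formula.

To see that $\Phi$ is consistent take finitely many of these statements, and
let $F$ be the set of coordinates that they mention.
Intersect $(-2,2)^F$ with the projections of the sets~$U$ that occur.
The connected set $\pi_F[K]$ lies in one component~$O$ of this open set.
Now $O$ is open and connected, contains the origin, and meets the projection
of each~$W$ that occurs.
So $O$ contains a closed rational polygonal path, based at the origin, that
visits all these projections.
Its coordinates satisfy the given statements.

Let $\langle g_\alpha\rangle_\alpha$ be an eventual solution; after finitely
many changes in each $g_\alpha$ all its values are loops.
Define $h:\HH\to[-2,2]^\kappa$ by $h_\alpha(k+t)=g_\alpha(k)(t)$ for
$k\in\omega$ and $t\in[0,1]$.
This map is continuous.
The set $\beta h[\Hstar]=\bigcap_k\cl h\bigl[[k,\infty)\bigr]$ is contained
in~$K$ by~(2) and contains~$K$ by~(3).
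\end{proof}

\subsection*{From maps to Boolean algebras}

Suppose $f:\Hstar\to X$ is a continuous surjection and $g$ is a continuous
real or complex function on~$X$.
We write $\tilde g$ for a bounded continuous function on~$\HH$ whose
\v Cech-Stone extension agrees with $g\circ f$ on~$\Hstar$; there is one by
the Tietze-Urysohn theorem.
The limit points of $\langle\tilde g_1(y),\dots,\tilde g_n(y)\rangle$ as
$y\to\infty$ are precisely the values of $\langle g_1,\dots,g_n\rangle$
on~$X$.

The cone over~$Z$ is $Z\times[0,1]$ with $Z\times\{0\}$ collapsed to a point.

\begin{lemma}\label{lemma.cone}
If the cone over a compact space~$Z$ is a continuous image of\/~$\Hstar$ then
the algebra of clopen subsets of~$Z$ embeds into $\pow(\omega)/\fin$.
\end{lemma}

\begin{proof}
For a clopen set~$S$ let $g_S(z,t)=t$ if $z\in S$ and $g_S(z,t)=0$ otherwise.
Consider those components of $\{y:\tilde g_Z(y)>\frac12\}$ in which
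$\tilde g_Z$ takes a value above~$\frac34$.
They form a locally finite family, by uniform continuity on compact sets.
They are bounded and there are infinitely many of them, because $0$ and~$1$
are limit points of~$\tilde g_Z$.
List them as $\langle J_n:n\in\omega\rangle$.

Each value of $g_S$ is either~$0$ or equal to that of~$g_Z$.
So for almost all~$n$ the function~$\tilde g_S$ takes no value in
$[\frac18,\frac38]$ on the interval~$J_n$, and hence it is below~$\frac18$ on
all of~$J_n$ or above~$\frac38$ on all of~$J_n$.
Let $e(S)$ be the set of~$n$ for which the latter happens.
We have $g_{S\cup T}=\max(g_S,g_T)$ and $g_{S\cap T}=\min(g_S,g_T)$,
while $e(\emptyset)$ is finite and $e(Z)$ is cofinite.
Therefore $e$ is a homomorphism modulo finite sets.
If $S\neq\emptyset$ then $\langle1,1\rangle$ is a limit point of
$\langle\tilde g_S,\tilde g_Z\rangle$, so $e(S)$ is infinite.
\end{proof}

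\section{A model in which $\Hstar$ is universal}

In this section we prove Theorem~\ref{thm.universal}.
Fix an uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, which is then
regular, and a set $E\subseteq\kappa$ such that $E$ and $\kappa\setminus E$
are unbounded.
For the basic facts on iterated forcing see \cite[Chapter~VIII]{Kunen}.

\subsection*{The partial order}

We define an iteration
$\langle\PP_\delta,\dot\QQ_\xi:\delta\le\kappa,\ \xi<\kappa\rangle$ with
finite supports.
Its conditions are finite functions~$p$ such that $p\restr\xi$ forces
$p(\xi)\in\dot\QQ_\xi$ whenever $\xi\in\dom p$.
The extension by~$\PP_\delta$ will contain functions $f_\xi:\omega\to M$ for
$\xi\in E\cap\delta$, and a complete set~$\Gamma_\delta$ of formulas in the
variables $x_\xi$ ($\xi\in E\cap\delta$).
The sets $\Gamma_\delta$ increase, $\Gamma_0$ is the theory of~$M$, and at
limits we take unions.
We write $\Gamma=\Gamma_\kappa$.

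A formula \emph{holds at~$k$} if it is true in~$M$ when every~$x_\xi$ is given
the value~$f_\xi(k)$.
We shall maintain:
\begin{equation}\label{eq.ae}
\text{every member of $\Gamma_\delta$ holds at all but finitely many~$k$.}
\end{equation}

At a stage $\xi\in E$ we work in the extension by~$\PP_\xi$.
A bookkeeping device presents a set~$\Sigma(y)$ of formulas in a variable~$y$
and the variables $x_\eta$ ($\eta\in E\cap\xi$).
Choose a complete set $\Gamma_{\xi+1}\supseteq\Gamma_\xi$, and let it
contain~$\Sigma(x_\xi)$ if $\Gamma_\xi\cup\Sigma(x_\xi)$ is consistent.
The elements of~$\QQ_\xi$ are the pairs $\langle s,\phi\rangle$ such that
\[
s\in M^{<\omega},\qquad \phi\in\Gamma_{\xi+1},\qquad
\text{$(\exists x_\xi)\phi$ holds at every $k\ge|s|$.}
\]
We call $s$ the \emph{stem}.
We put $\langle t,\psi\rangle\le\langle s,\phi\rangle$ if $s\subseteq t$,
if $\psi$ implies~$\phi$ in~$M$, and if for $|s|\le k<|t|$ the formula~$\phi$
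holds at~$k$ when $x_\xi$ is given the value~$t(k)$.

Let $\langle s,\phi\rangle\in\QQ_\xi$ and $\psi\in\Gamma_{\xi+1}$.
Then $(\exists x_\xi)(\phi\land\psi)$ belongs to~$\Gamma_\xi$, so
by~\eqref{eq.ae} it holds from some point on.
By choosing witnesses for~$\phi$ we obtain extensions
$\langle t,\phi\land\psi\rangle$ of $\langle s,\phi\rangle$ with arbitrarily
long stems.
Thus the union of the generic stems is a function $f_\xi:\omega\to M$, and
$\langle s,\phi\rangle$ forces that $\phi$ holds at every $k\ge|s|$.
In particular \eqref{eq.ae} persists.

The remaining stages need a definition.
A finite set $F\subseteq E$ is \emph{$(d,n)$-exact} if every member
of~$\Gamma$ of quantifier rank at most~$d$, with free variables indexed
by elements of~$F$, holds at every $k\ge n$.
For $F\subseteq\delta$ this is a statement about the extension
by~$\PP_\delta$.

Let $\PP$ be $\PP_\delta$ or a two-step iteration $\PP_\delta*\dot R$.
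We call $\PP$ \emph{good} if the following holds.
Whenever $d,m\in\omega$ and we are given conditions $p_i\in\PP$ and finite
sets $F_i\subseteq E\cap\delta$ for $i<\omega_1$, there are an uncountable
$I\subseteq\omega_1$, a number $n\ge m$, and conditions $p_i'\le p_i$
($i\in I$) such that
\begin{itemize}
\item[(a)] $p_i'$ decides $f_\xi\restr n$ for all $\xi\in F_i$; and
\item[(b)] for distinct $i,j\in I$ some common extension of $p_i'$ and~$p_j'$
           forces that $F_i\cup F_j$ is $(d,n)$-exact.
\end{itemize}
Good partial orders are Knaster, and hence ccc.

At a stage $\xi\notin E$ the bookkeeping presents a $\PP_\xi$-name $\dot R$
for a partial order on a fixed ordinal below~$\kappa$.
We let $\dot\QQ_\xi=\dot R$ if $\PP_\xi*\dot R$ is good; otherwise
$\dot\QQ_\xi$ is trivial.
In both cases $\Gamma_{\xi+1}=\Gamma_\xi$.

\subsection*{The chain condition}

Call $p$ \emph{determined} if every $p(\xi)$ is a check name and if, whenever
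$\xi\in E\cap\dom p$, the indices of the free variables of the formula
in~$p(\xi)$ belong to~$\dom p$.
For every $p\in\PP_\delta$ and finite $F\subseteq E\cap\delta$ there is a
determined extension of~$p$ whose domain contains~$F$.
This follows by induction on~$\delta$: decide the last coordinate, add the
indices of its variables to~$F$, and apply the inductive hypothesis.

\begin{lemma}\label{lemma.good}
For every $\delta\le\kappa$ the partial order~$\PP_\delta$ is good.
\end{lemma}

\begin{proof}
We use induction on~$\delta$.
The case $\delta=0$ is trivial, and the successors of ordinals outside~$E$
are covered by the construction.
So $\delta$ is a limit or the successor of an element of~$E$.

Let $d$, $m$, $p_i$ and $F_i$ be given.
We are free to extend the~$p_i$, to enlarge $d$, $m$ and the~$F_i$, and to pass
to an uncountable set of indices.
So we assume that the $p_i$ are determined, that $F_i=E\cap\dom p_i$, and that
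the domains form a $\Delta$-system of sets of one size~$h$.
We also assume that, at the coordinates in~$E$, all stems have length at
most~$m$ and all formulas have rank at most~$d$.
In either case there is $\zeta<\delta$ such that all elements of the root that
are at least~$\zeta$ belong to~$E$.

Apply the goodness of~$\PP_\zeta$ to the conditions $p_i\restr\zeta$, the sets
$F_i\cap\zeta$ and the numbers $d+2h$ and~$m$.
We get $I$, $n$ and conditions $q_i\le p_i\restr\zeta$.
To define $p_i'$ replace $p_i\restr\zeta$ by~$q_i$, and then treat the
ordinals $\xi\in F_i\setminus\zeta$ in increasing order, as follows.
Say $p_i(\xi)=\langle s,\phi\rangle$.
The condition $p_i'\restr\xi$ decides $f_\eta\restr n$ for all
$\eta\in F_i\cap\xi$, and it forces that $(\exists x_\xi)\phi$ holds from~$|s|$
on.
Hence there is $t_{i,\xi}\in M^n$ such that $p_i'\restr\xi$ forces
$\langle t_{i,\xi},\phi\rangle\le\langle s,\phi\rangle$.
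We put $p_i'(\xi)=\langle t_{i,\xi},\phi\rangle$ and leave the other
coordinates alone.
This gives~(a).
Shrink $I$ so that $t_{i,\xi}$ does not depend on~$i$ when $\xi$ is in the
root.

To verify~(b) fix distinct $i,j\in I$ and put $F=F_i\cup F_j$.
Let $\xi_1<\dots<\xi_l$ enumerate $F\setminus\zeta$, so that $l\le2h$.
We build a common extension~$r$ of $p_i'$ and~$p_j'$ from the bottom up.
Let $r\restr\zeta$ extend $q_i$ and~$q_j$ and force that $F\cap\zeta$ is
$(d+l,n)$-exact.
An ordinal $\xi\ge\zeta$ outside~$E$ lies in at most one of the two domains,
and there we copy the coordinate in question.

Now let $\xi=\xi_u$ and assume that $r\restr\xi$ forces $F\cap\xi$ to be
$(d+l-u+1,n)$-exact.
Up to logical equivalence there are only finitely many formulas of rank at
most $d+l-u$ in the variables indexed by $F\cap(\xi+1)$.
Let $\dot\tau$ name the conjunction of those that belong to~$\Gamma_{\xi+1}$.
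The formula $(\exists x_\xi)\dot\tau$ is in~$\Gamma_\xi$ and has rank at most
$d+l-u+1$, so $r\restr\xi$ forces that it holds at every $k\ge n$.
Let $t$ be the stem of $p_i'$ or~$p_j'$ at~$\xi$; if both have one then these
are equal.
Then $r\restr\xi$ forces that $\langle t,\dot\tau\rangle$ is in~$\dot\QQ_\xi$.
It also forces that this condition extends $p_i'(\xi)$ and~$p_j'(\xi)$, where
defined, because their formulas are among the conjuncts of~$\dot\tau$.
Put $r(\xi)=\langle t,\dot\tau\rangle$.
Then $r\restr(\xi+1)$ forces that $F\cap(\xi+1)$ is $(d+l-u,n)$-exact.

After $l$ steps we see that $r$ forces $F$ to be $(d,n)$-exact.
\end{proof}

So $\PP_\kappa$ is ccc, and it has a dense subset of size at most~$\kappa$.
As $\kappa^{<\kappa}=\kappa$ there are, for any set of size less
than~$\kappa$, at most $\kappa$ nice names for subsets of it, and each of them
is a $\PP_\xi$-name for some $\xi<\kappa$.
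It follows that $\cont\le\kappa$ in the extension.
It also follows that the usual bookkeeping can present, unboundedly often,
every nice name for a set $\Sigma(y)$ of size less than~$\kappa$ and every
nice name for a partial order on an ordinal below~$\kappa$.

Let $G$ be generic on~$\PP_\kappa$.

\subsection*{Knaster partial orders}

A partial order that is Knaster in $V[G]$ need not be Knaster at the earlier
stages.
This is why the construction tests for goodness instead.

\begin{lemma}\label{lemma.knaster}
Let $\dot R$ be a $\PP_\xi$-name for a partial order on an ordinal~$\lambda$.
If $\PP_\kappa$ forces that $\dot R$ is Knaster then $\PP_\xi*\dot R$ is good.
\end{lemma}

\begin{proof}
Let $d$, $m$, conditions $\langle p_i,r_i\rangle$ and finite sets
$F_i\subseteq E\cap\xi$ be given.
We may assume that $r_i$ is the check name of an element of~$\lambda$.
By the ccc some $p\in\PP_\kappa$ forces that $\{i:p_i\in\dot G\}$ is
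uncountable.
Let $\dot X$ be forced by~$p$ to be an uncountable subset of this set on which
the~$r_i$ are pairwise compatible.
For uncountably many~$i$ we can choose $q_i\le p,p_i$ in~$\PP_\kappa$ that
forces $i\in\dot X$.

Apply the goodness of~$\PP_\kappa$ to these $q_i$ and~$F_i$, with $d$ and~$m$,
to get $I$, $n$ and~$q_i'$.
For distinct $i,j\in I$ some $q\le q_i',q_j'$ forces that $F_i\cup F_j$ is
$(d,n)$-exact, and this $q$ also forces that $r_i$ and $r_j$ are compatible.
Both statements concern only the extension by~$\PP_\xi$, so $q\restr\xi$ forces
them.
Likewise $q_i'\restr\xi$ decides $f_\eta\restr n$ for $\eta\in F_i$.
Hence the conditions $\langle q_i'\restr\xi,r_i\rangle$ satisfy (a) and~(b).
\end{proof}

In $V[G]$ let $R$ be Knaster and let $\mathcal D$ be a family of fewer
than~$\kappa$ dense subsets of~$R$.
A suborder that is an elementary substructure is Knaster too, so we may assume
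that $R$ is a partial order on an ordinal below~$\kappa$.
Choose a nice name for~$R$ that is forced by every condition to be Knaster.
This name is presented at a stage~$\xi$ by which $\mathcal D$ has appeared.
By Lemma~\ref{lemma.knaster} we force with~$R$ at that stage, and this adds a
filter that meets all members of~$\mathcal D$.
Applied to Cohen forcing this gives $\cont\ge\kappa$.
So $\cont=\kappa$ and Martin's Axiom holds for Knaster partial orders.

\subsection*{The proof}

By Lemma~\ref{lemma.formulas} it remains to find, in~$V[G]$, an eventual
solution for a consistent set~$\Phi$ of formulas in the
variables~$y_\alpha$ ($\alpha<\kappa$).
We may assume that $\Phi$ is complete.
By recursion we define $\pi:\kappa\to E$ such that substituting
$x_{\pi(\alpha)}$ for~$y_\alpha$ turns every member of~$\Phi$ into a member
of~$\Gamma$.

Given $\pi\restr\alpha$, take the members of~$\Phi$ whose free variables have
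indices at most~$\alpha$.
Substitute $y$ for~$y_\alpha$, and $x_{\pi(\beta)}$ for~$y_\beta$ when
$\beta<\alpha$.
The resulting set~$\Sigma(y)$ has size less than~$\kappa$ and is closed under
conjunction.
By the inductive hypothesis $(\exists y)\sigma\in\Gamma$ for all
$\sigma\in\Sigma$, so $\Gamma\cup\Sigma(y)$ is consistent.
At a stage $\xi\in E$ where $\Sigma$ is presented we therefore have
$\Sigma(x_\xi)\subseteq\Gamma_{\xi+1}$, and we put $\pi(\alpha)=\xi$.

By~\eqref{eq.ae} the functions $g_\alpha=f_{\pi(\alpha)}$ form an eventual
solution of~$\Phi$.
This proves Theorem~\ref{thm.universal}.

\section{Martin's Axiom}

The axiom $\MA_{\aleph_1}$ implies that $2^{\aleph_1}=\cont$ and that every ccc
partial order is Knaster, see \cite[Chapter~II]{Kunen}.
In view of Stone duality and Lemma~\ref{lemma.cone}, Theorem~\ref{thm.MA} is
therefore a consequence of the following result of~$\ZFC$.

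\begin{theorem}\label{thm.ZFC}
If $\pow(\omega_1)$ embeds into $\pow(\omega)/\fin$ then there is a ccc partial
order that is not Knaster.
\end{theorem}

\subsection*{A colouring}

For finite sets of ordinals we write $a<b$ if $\max a<\min b$, and $a(i)$
denotes the $i$th element of~$a$.
We use the following theorem from \cite[Section~4]{Moore}; it is contained in
Lemma~4.1 of the arXiv version of that paper.

\begin{theorem}[Moore]
There is a function $\osc:[\omega_1]^2\to\omega$ with the following property.
Let $\mathcal A\subseteq[\omega_1]^{k}$ and
$\mathcal B\subseteq[\omega_1]^{k'}$ each be an uncountable family of pairwise
disjoint sets, and let $n\in\omega$.
Then there are $a\in\mathcal A$ and $b_0,\dots,b_{n-1}\in\mathcal B$ such that
$a<b_m$ and
\[
\osc\bigl(a(i),b_m(j)\bigr)=\osc\bigl(a(i),b_0(j)\bigr)+m
\]
for all $i<k$, $j<k'$ and $m<n$.
\end{theorem}

Let $c(\alpha,\beta)$ be the exponent of~$2$ in the factorization of
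$\osc(\alpha,\beta)+1$.

\begin{lemma}\label{lemma.colour}
Let $\mathcal A$ and $\mathcal B$ be as in Moore's theorem.
\begin{enumerate}
\item For all $i<k$, $j<k'$ and $l\in\omega$ there are $a\in\mathcal A$ and
      $b\in\mathcal B$ with $a<b$ and $c\bigl(a(i),b(j)\bigr)=l$.
\item If $2^L>kk'$ then there are $a\in\mathcal A$ and $b\in\mathcal B$ with
      $a<b$ and $c(\alpha,\beta)<L$ for all $\alpha\in a$ and $\beta\in b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $n=2^{l+1}$; among $n$ consecutive integers one is congruent
to~$2^l$ modulo~$n$.
For (2) take $n=2^L$.
Each pair $\langle i,j\rangle$ makes $\osc\bigl(a(i),b_m(j)\bigr)+1$ divisible
by~$2^L$ for just one $m<n$, so some~$m$ does this for no pair.
\end{proof}

\subsection*{A set mapping}

Let $e:\pow(\omega_1)\to\pow(\omega)/\fin$ be an embedding.
For each~$\alpha$ choose a representative $B_\alpha$ of $e(\{\alpha\})$; it is
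infinite.
For $0<\beta<\omega_1$ fix a surjection $w_\beta:\omega\to\beta$, and for
$\alpha<\beta$ put
\[
\gamma(\alpha,\beta)=w_\beta\bigl(c(\alpha,\beta)\bigr).
\]
By recursion we define $S_\beta\subseteq\beta$ and $A_\beta\subseteq\omega$.
Let
\[
S_\beta=\bigl\{\alpha<\beta:\alpha<\gamma(\alpha,\beta)\text{ and }
               B_\alpha\cap A_{\gamma(\alpha,\beta)}=\emptyset\bigr\},
\]
and let $A_\beta$ be a representative of $e(S_\beta)$ that is disjoint
from~$B_\beta$.
This is possible because $\beta\notin S_\beta$.

\begin{lemma}\label{lemma.rectangle}
If $U$ and $W$ are uncountable subsets of~$\omega_1$ then for some $k\in\omega$
both $\{\alpha\in U:k\in B_\alpha\}$ and $\{\beta\in W:k\in A_\beta\}$ are
uncountable.
\end{lemma}

\begin{proof}
After removing countably many points from $U$ and~$W$ we may assume that each
of these sets, for each~$k$, is empty or uncountable.
It then suffices to find $\alpha\in U$ and $\beta\in W$ with
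$B_\alpha\cap A_\beta\neq\emptyset$.

There are $l\in\omega$ and uncountably many pairwise disjoint pairs
$\{\gamma,\beta\}\subseteq W$ with $\gamma=w_\beta(l)$.
By Lemma~\ref{lemma.colour}(1) there are such a pair and an $\alpha\in U$ with
$\alpha<\gamma<\beta$ and $c(\alpha,\beta)=l$.
Thus $\gamma=\gamma(\alpha,\beta)$.
If $B_\alpha$ meets~$A_\gamma$ we are done.
If not then $\alpha\in S_\beta$, so $B_\alpha\subseteq^*A_\beta$ and we are done
as well.
\end{proof}

Call $X\subseteq\omega_1$ \emph{free} if $S_\beta\cap X=\emptyset$ for all
$\beta\in X$.
Let $\QQ$ be the family of finite free sets, ordered by reverse inclusion.

\begin{lemma}\label{lemma.nofree}
Every free set is countable.
\end{lemma}

\begin{proof}
Suppose $X$ is free and uncountable, and let $C$ represent~$e(X)$.
For $\alpha\in X$ the sets $B_\alpha\setminus C$ and $A_\alpha\cap C$ are
finite.
Take $n\in\omega$ and an uncountable $U\subseteq X$ such that, for
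$\alpha\in U$, both sets are contained in~$n$, and $A_\alpha\cap n$ and
$B_\alpha\cap n$ do not depend on~$\alpha$.
Let $\alpha,\beta\in U$.
From $n$ on the sets $B_\alpha$ and~$A_\beta$ are separated by~$C$.
Below~$n$ they agree with the disjoint sets $B_\alpha$ and~$A_\alpha$.
So $B_\alpha\cap A_\beta=\emptyset$, contrary to Lemma~\ref{lemma.rectangle}.
\end{proof}

\begin{lemma}\label{lemma.ccc}
The partial order~$\QQ$ is ccc.
\end{lemma}

\begin{proof}
Freeness depends only on pairs, so by the $\Delta$-system lemma it suffices to
consider pairwise disjoint conditions $F_\xi$ ($\xi<\omega_1$) of one
size $N\ge1$.
We assume that none of them contains~$0$.
Fix $L$ with $2^L>N^2$, and for $j<N$ and $l<L$ put
$\gamma_{j,l}(\xi)=w_{F_\xi(j)}(l)$.
By passing to a subfamily we make each of the finitely many functions
$\gamma_{j,l}$ constant or one-to-one.
We also arrange that every $F_\xi$ lies above the values of the constant ones.

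Start with $I=J=\omega_1$ and go through the triples $\langle i,j,l\rangle$ with
$i,j<N$ and $l<L$ for which $\gamma_{j,l}$ is one-to-one.
Each time apply Lemma~\ref{lemma.rectangle} to $\{F_\xi(i):\xi\in I\}$ and
$\{\gamma_{j,l}(\eta):\eta\in J\}$, and shrink $I$ and~$J$ accordingly.
We end up with uncountable sets $I$ and~$J$ such that, for all these triples,
\begin{equation}\label{eq.meet}
B_{F_\xi(i)}\cap A_{\gamma_{j,l}(\eta)}\neq\emptyset
\qquad\text{whenever $\xi\in I$ and $\eta\in J$.}
\end{equation}
By Lemma~\ref{lemma.colour}(2) there are $\xi\in I$ and $\eta\in J$ such that
$F_\xi<F_\eta$ and $c$ is below~$L$ on $F_\xi\times F_\eta$.

Let $\alpha=F_\xi(i)$, $\beta=F_\eta(j)$ and $l=c(\alpha,\beta)$, so that
$\gamma(\alpha,\beta)=\gamma_{j,l}(\eta)$.
If $\gamma_{j,l}$ is constant then $\gamma(\alpha,\beta)<\alpha$.
Otherwise $B_\alpha$ meets $A_{\gamma(\alpha,\beta)}$, by~\eqref{eq.meet}.
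In both cases $\alpha\notin S_\beta$.
Hence $F_\xi\cup F_\eta$ is free.
\end{proof}

All singletons belong to~$\QQ$, and the union of a pairwise compatible family
of singletons is free.
So $\QQ$ is not Knaster, by Lemma~\ref{lemma.nofree}.
This proves Theorem~\ref{thm.ZFC}.

\section{The Cohen model}

We prove Theorem~\ref{thm.pn}.
Split the $\aleph_2$ Cohen reals, taken in~$(0,1)$, into two sets $A$ and~$B$
of size~$\aleph_2$.
We need two facts about them.

The first is Kunen's theorem from~\cite{KunenThesis}, see also
\cite[Section~5]{DH}: in this model
$\{\langle\alpha,\beta\rangle:\alpha<\beta<\omega_2\}$ is not in the
$\sigma$-algebra generated by the rectangles $S\times T$ with
$S,T\subseteq\omega_2$.
So we can fix $L\subseteq A\times B$ that is not in the $\sigma$-algebra
generated by the rectangles of $A\times B$.

The second is that every uncountable subset of $A$ or~$B$ is somewhere dense
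in~$[0,1]$, and that the graph of every uncountable one-to-one partial function
from $A$ to~$B$ is somewhere dense in~$[0,1]^2$.
Indeed, a closed nowhere dense set is coded using countably many of the Cohen
reals, and the other reals, and pairs of them, are generic over these.

The use of such sets to obtain perfect normality goes back to
Filippov~\cite{Fil}, and Kunen's theorem is applied to images of~$\Hstar$
in~\cite{DH}.
What is particular to our space is that it records~$L$ in the signs of square
roots.

\subsection*{Hilbert's curve}

Identify the plane with~$\mathbb C$.
Let $h=\langle h_1,h_2\rangle:[0,1]\to[0,1]^2$ be Hilbert's curve, given by
$h\bigl((t+j)/4\bigr)=T_j\bigl(h(t)\bigr)$ for $j<4$, where $T_0,\dots,T_3$
send $\langle x,y\rangle$ to
\[
\Bigl\langle\frac y2,\frac x2\Bigr\rangle,\quad
\Bigl\langle\frac x2,\frac{y+1}2\Bigr\rangle,\quad
\Bigl\langle\frac{x+1}2,\frac{y+1}2\Bigr\rangle,\quad
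\Bigl\langle1-\frac y2,\frac{1-x}2\Bigr\rangle
\]
respectively.
We have $h(0)=0$ and $h(1)=1$.
The \emph{basic intervals} $[j4^{-n},(j+1)4^{-n}]$ are mapped onto the $4^n$
dyadic squares of side~$2^{-n}$, and on each of them $h$ is a similar copy of
itself.
In particular a point with irrational coordinates has just one preimage.

For $q\in A\times B$ let $p_q$ be that preimage.
Let $r_q:[0,1]\to\mathbb C$ be continuous with $r_q^2=h-q$.
It vanishes only at~$p_q$, and its sign can be chosen independently on the two
sides of~$p_q$.

\begin{lemma}\label{lemma.spiral}
The function $r_q$ meets every open ray from the origin at parameters
arbitrarily close to~$p_q$.
\end{lemma}

\begin{proof}
The map $T_0T_3$ has the fixed point $q_0=\langle\frac15,\frac25\rangle$ and
\[
h\bigl((t+3)/16\bigr)-q_0=-\tfrac14\bigl(h(t)-q_0\bigr).
\]
The coordinates of~$q_0$ are not dyadic, so its only preimage is~$\frac15$.
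Let $\theta$ be a continuous argument of $h-q_0$ on $[0,\frac15)$.
Then $\theta\bigl((t+3)/16\bigr)-\theta(t)$ is a constant odd multiple
of~$\pi$, so $\theta$ is unbounded.
Hence there are $t_1<\frac15$ and an open disc $\Omega\subseteq(0,1)^2$
around~$q_0$, disjoint from $h\bigl[[0,t_1]\bigr]$, such that for all
$q'\in\Omega$ the argument of $h-q'$ changes by more than~$4\pi$ over
$[0,t_1]$.

Every dyadic square contains a corresponding copy of~$\Omega$.
The points that lie in infinitely many of these copies form a dense
$G_\delta$-set coded in the ground model, so $q$ is one of them.
Thus every neighbourhood of~$p_q$ contains an interval, not containing~$p_q$,
over which the argument of $h-q$ changes by more than~$4\pi$.
Over that interval the argument of~$r_q$ changes by more than~$2\pi$.
\end{proof}

\subsection*{A continuum}

Let $D$ be the closed unit disc.
Our space~$X$ consists of the points
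$\bigl\langle t,s,\langle u_a\rangle_a,\langle v_b\rangle_b,
 \langle z_q\rangle_q\bigr\rangle$ of
$[0,1]^2\times[-1,1]^A\times[-1,1]^B\times D^{A\times B}$ that satisfy, for all
$q=\langle a,b\rangle\in A\times B$,
\begin{align}
|u_a|&=1-s, & u_a\cdot\bigl(h_1(t)-a\bigr)&\ge0,\label{eq.u}\\
|v_b|&=s,   & v_b\cdot\bigl(h_2(t)-b\bigr)&\ge0,\label{eq.v}\\
z_q^2&=u_a+iv_b, &
   \operatorname{Re}\bigl(z_q\overline{r_q(t)}\bigr)&\ge0.\label{eq.z}
\end{align}
This is a compact space.
We regard the coordinates as functions on~$X$; note that $|z_q|\ge2^{-1/4}$.

Fix $t$.
If $a\neq h_1(t)$ then $u_a$ is determined by~$s$, and likewise for~$v_b$.
If $q\neq h(t)$ then $u_a+iv_b$ and $r_q(t)^2$ are nonzero and lie in a common
closed quadrant, so exactly one square root satisfies~\eqref{eq.z}.
Hence the fibre over~$t$ is an arc, unless $t=p_q$ for some $q\in A\times B$.
In that case $z_q$ maps the fibre homeomorphically onto the simple closed curve
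$\{z:|\operatorname{Re}z^2|+|\operatorname{Im}z^2|=1\}$.
So $X$ maps onto $[0,1]$ with connected fibres, and it is a continuum.

For $j=0,1$ there is just one point $x^j\in X$ with $t=j$ and $s=1$, and
$z_q(x^j)^2=-i$ for all~$q$.
Changing the sign of $r_q$ on $(p_q,1]$ changes the sign of~$z_q(x^1)$.
We choose these signs so that
\begin{equation}\label{eq.code}
z_q(x^1)=z_q(x^0)\text{ if $q\in L$},\qquad
z_q(x^1)=-z_q(x^0)\text{ if $q\notin L$}.
\end{equation}

\begin{lemma}
The continuum $X$ is not a continuous image of\/~$\Hstar$.
\end{lemma}

\begin{proof}
Suppose that it is, and use the notation~$\tilde g$ of Section~1.
For $j=0,1$ choose $y_n^j\to\infty$ in~$\HH$ with $\tilde t(y_n^j)\to j$ and
$\tilde s(y_n^j)\to1$.
All accumulation points of this sequence are mapped to~$x^j$, so
$\tilde z_q(y_n^j)\to z_q(x^j)$ for every~$q$.
Let $J_n$ be the closed interval with end points $y_n^0$ and~$y_n^1$.

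Let $W_n$ be the set of pairs $\langle u,v\rangle\in C(J_n)^2$ such that $u+iv$
has no zero and its continuous square roots~$\rho$ satisfy
$|\rho(y_n^0)-\rho(y_n^1)|<1$.
This set is open and $C(J_n)$ is separable, so $W_n$ is a countable union of
rectangles.

Fix $q=\langle a,b\rangle$.
The quotient $(\tilde u_a+i\tilde v_b)/\tilde z_q^2$ tends to~$1$ at infinity.
So for large~$n$ the function $\tilde u_a+i\tilde v_b$ has a continuous square
root on~$J_n$ whose uniform distance to~$\tilde z_q$ tends to~$0$ as
$n\to\infty$.
By~\eqref{eq.code} we have $q\in L$ if and only if
$\langle\tilde u_a\restr J_n,\tilde v_b\restr J_n\rangle\in W_n$ for all but
finitely many~$n$.
This puts $L$ in the $\sigma$-algebra generated by the rectangles, a
contradiction.
\end{proof}

\subsection*{Perfect normality}

We shall use the following observation.
Let $\langle q_\xi:\xi<\omega_1\rangle$ be a one-to-one sequence in a
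second-countable space, all of whose uncountable subsets are somewhere dense.
Then
\begin{equation}\label{eq.dense}
\text{for some $\xi$ the set $\{q_\eta:\eta>\xi\}$ is dense in a neighbourhood
of~$q_\xi$.}
\end{equation}
Indeed, the closures of the tails are eventually equal to one closed set, and
the boundary of that set contains only countably many terms.

The next lemma shows that $X$ is perfectly normal and so completes the proof of
Theorem~\ref{thm.pn}.

\begin{lemma}
The continuum $X$ is hereditarily Lindel\"of.
\end{lemma}

\begin{proof}
If not, there are points $x_\xi$ with neighbourhoods $O_\xi$ ($\xi<\omega_1$)
such that $x_\eta\notin O_\xi$ whenever $\xi<\eta$.
Write $t_\xi=t(x_\xi)$, $s_\xi=s(x_\xi)$ and
$q_\xi=\langle a_\xi,b_\xi\rangle=h(t_\xi)$.
The fibres are metrizable, so we may assume that the $t_\xi$ are distinct.
We may also assume that $\langle a_\xi\rangle_\xi$ is constant or one-to-one,
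and that all or none of its terms are in~$A$; likewise for
$\langle b_\xi\rangle_\xi$ and~$B$.

Consider $t$, $s$ and those of the coordinates $u_{a_\xi}$, $v_{b_\xi}$ and
$z_{q_\xi}$ that exist.
Together they distinguish $x_\xi$ from all other points of~$X$.
By compactness there is $\varepsilon>0$ such that $O_\xi$ contains every point
at which these coordinates are within~$\varepsilon$ of their values at~$x_\xi$.
After thinning out, $\varepsilon$ does not depend on~$\xi$, any two $t_\xi$ and
any two $s_\xi$ differ by less than $\varepsilon/2$, and there are signs
$\sigma,\tau\in\{-1,1\}$ with $u_{a_\xi}(x_\xi)=\sigma(1-s_\xi)$ and
$v_{b_\xi}(x_\xi)=\tau s_\xi$ whenever these coordinates exist.
Using \eqref{eq.u} and~\eqref{eq.v} we get, for existing coordinates,
\begin{equation}\label{eq.signs}
\begin{aligned}
\sigma(a_\eta-a_\xi)\ge0&\quad\text{implies}\quad
     u_{a_\xi}(x_\eta)=\sigma(1-s_\eta),\\
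\tau(b_\eta-b_\xi)\ge0&\quad\text{implies}\quad
     v_{b_\xi}(x_\eta)=\tau s_\eta.
\end{aligned}
\end{equation}
We shall find $\xi<\eta$ with $x_\eta\in O_\xi$.

First suppose that the $b_\xi$ are not in~$B$.
If the $a_\xi$ are not in~$A$, or are all equal, then any $\xi<\eta$ will do.
Otherwise \eqref{eq.dense} yields $\xi<\eta$ with $\sigma(a_\eta-a_\xi)>0$, and
$x_\eta\in O_\xi$ by~\eqref{eq.signs}.
The case where the $a_\xi$ are not in~$A$ is symmetric.

Now suppose that all $q_\xi$ are in $A\times B$; they are distinct because the
$t_\xi$ are.
If both coordinate sequences are one-to-one let $P=[0,1]^2$.
Otherwise let $P$ be the horizontal or vertical segment across the square that
contains all~$q_\xi$.
Take $\xi$ as in~\eqref{eq.dense}, for the space~$P$, and write $z=z_{q_\xi}$
and $r=r_{q_\xi}$.
The square roots of the nonzero points of the quadrant
$\{x+iy:\sigma x\ge0,\ \tau y\ge0\}$ form two opposite sectors of
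angle~$\pi/4$.
Let $\Lambda$ be the one that contains~$z(x_\xi)$.

We claim that $r(t_\eta)\in\Lambda$ for some $\eta>\xi$.
Let the ray $R$ be the bisector of~$\Lambda$ if $P$ is the square, and
otherwise the edge of~$\Lambda$ whose square is parallel to~$P$.
By Lemma~\ref{lemma.spiral} there is $t^*$ with $r(t^*)\in R$, so close
to~$t_\xi$ that the later~$q_\eta$ are dense in~$P$ near the point
$h(t^*)=q_\xi+r(t^*)^2$ of~$P$.
Let $J$ be a short basic interval that contains~$t^*$.
The interior of the square $h[J]$ meets~$P$; for a segment this is so because
its constant coordinate is irrational.
Hence $h[J]$ contains some $q_\eta$ with $\eta>\xi$.
As $q_\eta$ has only one preimage we have $t_\eta\in J$.
So we can make $r(t_\eta)$ as close to $r(t^*)$ as we please.
If $P$ is the square this proves the claim.
If $P$ is a segment then $r(t_\eta)^2=q_\eta-q_\xi$ is parallel to~$P$, so
$r(t_\eta)$ lies on one of four rays, and that ray must be~$R$.

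For this $\eta$ both hypotheses in~\eqref{eq.signs} hold.
So $u_{a_\xi}$ and $v_{b_\xi}$ are within~$\varepsilon$ of their values
at~$x_\xi$, and $z(x_\eta)^2=\sigma(1-s_\eta)+i\tau s_\eta$.
Since $r(t_\eta)\in\Lambda$, condition~\eqref{eq.z} gives
$z(x_\eta)\in\Lambda$.
Therefore $|z(x_\eta)+z(x_\xi)|\ge2\cdot2^{-1/4}\cos(\pi/8)>1$ and
\[
|z(x_\eta)-z(x_\xi)|\le|z(x_\eta)^2-z(x_\xi)^2|
   =\sqrt2\,|s_\eta-s_\xi|<\varepsilon .
\]
Thus $x_\eta\in O_\xi$, a contradiction.
\end{proof}

\section{Some questions}

Theorem~\ref{thm.universal} deals with the regular values of~$\cont$ only.

\begin{question}
Can $\Hstar$ be universal when $\cont$ is singular?
\end{question}

By Lemma~\ref{lemma.cone}, if $\Hstar$ is universal then $\Nstar$ maps onto
every compact space of weight~$\cont$.
Theorem~\ref{thm.pn} shows that an individual continuum can be an image
of~$\Nstar$ and not of~$\Hstar$, as did the example in~\cite{DHsep}.
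Neither result settles the following.

\begin{question}
If $\Nstar$ maps onto every compact space of weight~$\cont$, must $\Hstar$ be
universal?
\end{question}

Finally, our perfectly normal example depends heavily on the Cohen reals.

\begin{question}
Does $\MA$, or $\PFA$, imply that every perfectly normal continuum is a
continuous image of~$\Hstar$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BFZ}
J.~Baumgartner, R.~Frankiewicz and P.~Zbierski,
\emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$},
Fundamenta Mathematicae \textbf{136} (1990), 187--192.

\bibitem{Bell}
M.~G. Bell,
\emph{A first countable compact space that is not an $N^*$ image},
Topology and its Applications \textbf{35} (1990), 153--156.

\bibitem{Brian}
W.~Brian, \emph{Shift-preserving maps on $\omega^*$}, arXiv:1605.01385.

\bibitem{DH}
A.~Dow and K.~P. Hart, \emph{A universal continuum of weight~$\aleph$},
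Transactions of the American Mathematical Society \textbf{353} (2001),
1819--1838; arXiv:math/9805008.

\bibitem{DHsep}
A.~Dow and K.~P. Hart, \emph{A separable non-remainder of\/~$\mathbb H$},
Proceedings of the American Mathematical Society \textbf{136} (2008),
4057--4063; arXiv:0708.0838.

\bibitem{DHfirst}
A.~Dow and K.~P. Hart,
\emph{On subcontinua and continuous images of
$\beta\mathbb R\setminus\mathbb R$}, arXiv:1401.3132.

\bibitem{Fil}
V.~V. Filippov, \emph{On perfectly normal bicompacta},
Doklady Akademii Nauk SSSR \textbf{189} (1969), 736--739.

\bibitem{Grzech}
M.~Grzech,
\emph{On automorphisms of Boolean algebras embedded in
$P(\omega)/\mathrm{fin}$},
Fundamenta Mathematicae \textbf{150} (1996), 127--147.

\bibitem{KunenThesis}
K.~Kunen, \emph{Inaccessibility properties of cardinals}, Ph.D. thesis,
Stanford University, 1968.

\bibitem{Kunen}
K.~Kunen, \emph{Set theory. An introduction to independence proofs},
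North-Holland, Amsterdam, 1980.

\bibitem{Laver}
R.~Laver, \emph{Linear orders in $(\omega)^\omega$ under eventual dominance},
Logic Colloquium '78, North-Holland, Amsterdam, 1979, pp.~299--302.

\bibitem{Moore}
J.~T. Moore, \emph{A solution to the L space problem},
Journal of the American Mathematical Society \textbf{19} (2006), 717--736;
arXiv:math/0501524.

\bibitem{Par}
I.~I. Parovi\v cenko, \emph{A universal bicompact of weight~$\aleph$},
Soviet Mathematics Doklady \textbf{4} (1963), 592--595.

\bibitem{Prz}
T.~C. Przymusi\'nski,
\emph{Perfectly normal compact spaces are continuous images of
$\beta N\setminus N$},
Proceedings of the American Mathematical Society \textbf{86} (1982), 541--544.

\end{thebibliography}

\end{document}
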